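\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\anc}{\overline{\mathfrak{a}}(\mathcal{NC})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}

\title{The size of uncountable partitions modulo the Nowhere Centered ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least size $\anc$ of an uncountable partition of the quotient by the Nowhere Centered ideal is studied. Jard\'on Santos proved that it is $\omega_1$ if $\mathfrak{t}=\omega_1$, and asked whether this hypothesis is needed. It is proved here, in ZFC, that $\mathfrak{p}\leq\anc$. Hence partitions of size $\omega_1$ exist exactly when $\mathfrak{p}=\omega_1$. Above $\omega_1$ the value of $\mathfrak{p}$ no longer determines $\anc$: for regular $\omega_2\leq\kappa\leq\mu\leq\lambda$ it is consistent that $\mathfrak{p}=\kappa$, $\anc=\mu$ and $\mathfrak{b}=\mathfrak{a}=\mathfrak{c}=\lambda$. A model of $\mathfrak{b}<\anc$ is also obtained, from a measurable cardinal.
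\end{abstract}

\section{Introduction}

Every ideal $\mathcal{I}$ on a countable set $X$ gives rise to a Boolean algebra $\mathcal{P}(X)/\mathcal{I}$, whose non-zero elements are represented by the members of $\mathcal{I}^+:=\mathcal{P}(X)\setminus\mathcal{I}$. All ideals in this text are proper and contain the finite sets. Our subject is the size of the partitions, or maximal antichains, of one of these algebras.

\begin{mydef}
A family $\A\subseteq\mathcal{I}^+$ is an $\mathcal{I}$-ad family if $A\cap B\in\mathcal{I}$ for all distinct $A,B\in\A$. It is an $\mathcal{I}$-mad family, or a partition of $\mathcal{P}(X)/\mathcal{I}$, if no $\mathcal{I}$-ad family properly contains it. The least size of an uncountable $\mathcal{I}$-mad family is denoted by $\overline{\mathfrak{a}}(\mathcal{I})$.
\end{mydef}

For the ideal of finite subsets of $\omega$ this cardinal is $\mathfrak{a}$. A family of subsets of $\omega$ is \textit{centered} if its finite subfamilies have infinite intersection, and $\mathfrak{p}$ is the least size of a centered family with no (infinite) pseudointersection. The other classical cardinal invariants used here are defined in \cite{blass}, where one also finds the inequalities
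$$\mathfrak{p}\leq cov(\mathcal{M}),\qquad \mathfrak{p}\leq\mathfrak{s}\leq non(\mathcal{M}),\qquad\mathfrak{p}\leq\mathfrak{b}\leq non(\mathcal{M}),\qquad\mathfrak{b}\leq\mathfrak{a}.$$
By \cite{ms}, $\mathfrak{p}$ equals the tower number $\mathfrak{t}$. The bound $\mathfrak{b}\leq\overline{\mathfrak{a}}(\mathcal{I})$ holds for analytic $P$-ideals \cite{farkas} and can fail for other Borel ideals. Recent results in both directions are in \cite{cieslak}.

The following coanalytic ideal was introduced by Jard\'on Santos \cite{js}. Here $A(n):=\{m<\omega\mid(n,m)\in A\}$, for $A\subseteq\omega\times\omega$ and $n<\omega$.

\begin{mydef}
The Nowhere Centered ideal $\NC$ consists of the sets $A\subseteq\omega\times\omega$ for which there is no $X\in[\omega]^\omega$ such that $\{A(n)\mid n\in X\}$ is centered.
\end{mydef}

Theorem 2.8 of \cite{js} says that $\mathfrak{t}=\omega_1$ implies $\anc=\omega_1$, so that $\anc=\omega_1<\mathfrak{b}$ is consistent. Questions 2.16 and 2.17 of the same paper ask whether a partition of size $\omega_1$ (respectively, one of a special form) exists in ZFC, or can at least exist when $\mathfrak{p}>\omega_1$.

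In Section \ref{lower} these questions are answered in the negative, by proving that $\mathfrak{p}\leq\anc$. Together with the results of \cite{js} this gives
\begin{equation}\label{constraints}
\mathfrak{p}\leq\anc\leq\mathfrak{a}\qquad\text{and}\qquad\anc=\omega_1\iff\mathfrak{p}=\omega_1.
\end{equation}
One might now expect that $\anc=\mathfrak{p}$, or that $\anc<\mathfrak{b}$ can only happen at $\omega_1$. Neither is provable. In Section \ref{prescribed} a model of $\anc=\mu<\mathfrak{b}$ is built for each uncountable regular $\mu$. In Section \ref{towers} it is shown how to lower $\mathfrak{p}$ without lowering $\anc$. The outcome, Theorem \ref{range}, is that $(\mathfrak{p},\anc,\mathfrak{a})$ can be any triple of uncountable regular cardinals allowed by (\ref{constraints}). Lastly, Section \ref{above} gives a model where $\anc$ is above $non(\mathcal{M})$, and so above $\mathfrak{b}$ and $\mathfrak{s}$. Only that section uses a large cardinal. For forcing we follow \cite{jech}.

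As in \cite{js}, $\coprod_{n<\omega}Y_n$ is the set $A\subseteq\omega\times\omega$ with $A(n)=Y_n$ for all $n$. We say that $A$ \textit{meets} $B$ if $A\cap B\in\NC^+$. The compact space of free ultrafilters on $\omega$ is $\omega^*$, and its basic clopen sets are $Y^*:=\{u\in\omega^*\mid Y\in u\}$, for $Y\subseteq\omega$.

\section{A lower bound for uncountable partitions}
\label{lower}

For $A\subseteq\omega\times\omega$ and $u\in\omega^*$ define
$$A[u]:=\{n<\omega\mid A(n)\in u\}.$$
A family is centered iff some $u\in\omega^*$ contains it. Also $(A\cap B)[u]=A[u]\cap B[u]$, and $(X\times Y)[u]$ is $X$ if $Y\in u$ and is empty otherwise. This gives the following.

\begin{obs}
\label{dictionary}
Take $A,B\subseteq\omega\times\omega$ and $X,Y\subseteq\omega$.
\begin{enumerate}
\item $A\in\NC$ iff $A[u]$ is finite for all $u\in\omega^*$.
\item $A$ meets $B$ iff $A[u]\cap B[u]$ is infinite for some $u\in\omega^*$.
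\item $A$ meets $X\times Y$ iff $A[u]\cap X$ is infinite for some $u\in Y^*$.
\end{enumerate}
\end{obs}

If $A[u]$ is infinite and $Y$ is a pseudointersection of $\{A(n)\mid n\in A[u]\}$, then $(A[u]\times Y)\setminus A\in\NC$. Thus, as noted in \cite{js}, rectangles are dense in the quotient. In particular an $\NC$-ad family is maximal iff for all $X,Y\in[\omega]^\omega$ one of its elements meets $X\times Y$.

An $\NC$-ad family $\A$ has at each $u\in\omega^*$ a trace $\langle A[u]\mid A\in\A\rangle$ of pairwise almost disjoint sets. Our aim is to find, for small uncountable $\A$, a non-empty open set of points $u$ at which no finite part of the trace almost covers $\omega$.

\begin{mydef}
Let $\A$ be an uncountable $\NC$-ad family, $F\in[\A]^{<\omega}$ and $n<\omega$. Define
\begin{itemize}
\item $\J(\A):=\{Y\subseteq\omega\mid\omega\times Y\text{ meets at most countably many elements of }\A\}$,
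\item $N(\A):=\{u\in\omega^*\mid u\cap\J(\A)=\emptyset\}$,
\item $C(F,n):=\{u\in\omega^*\mid\omega\setminus n\subseteq\bigcup_{A\in F}A[u]\}=\bigcap_{m\geq n}\big(\bigcup_{A\in F}A(m)\big)^*$.
\end{itemize}
\end{mydef}

The family $\J(\A)$ is an ideal on $\omega$, proper because $\A$ is uncountable. The sets $N(\A)$ and $C(F,n)$ are closed, and $Y\in\J(\A)^+$ iff $Y^*\cap N(\A)\neq\emptyset$. From Observation \ref{dictionary} we get that
\begin{equation}\label{outside}
\text{if }u\in C(F,n)\text{ and }B\in\A\setminus F,\text{ then }B[u]\text{ is finite.}
\end{equation}

The closest precedent for what follows is a theorem of Gruenhage \cite{gruenhage}: if $cov(\mathcal{M})>\omega_1$, then no compact Hausdorff space is partitioned into $\omega_1$ closed $G_\delta$ sets. The sets $C(F,n)$ are closed $G_\delta$, but they overlap and may be more than $\omega_1$, so a direct argument is given. The next lemma holds whatever the size of $\A$.

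\begin{lemma}
\label{countable}
Let $\A$ be an uncountable $\NC$-ad family and $Y\in\J(\A)^+$. There is a countable family $\mathcal{D}(Y)\subseteq\J(\A)^+$ of subsets of $Y$ such that for all $F\in[\A]^{<\omega}$ and $n<\omega$ some $Z\in\mathcal{D}(Y)$ satisfies
$$Z^*\cap N(\A)\cap C(F,n)=\emptyset.$$
\end{lemma}

\begin{proof}
Write $\J:=\J(\A)$ and $N:=N(\A)$.

\begin{claim}
\label{nwd}
Each set $N\cap C(F,n)$ is nowhere dense in $N$.
\end{claim}

\begin{proof}
Suppose that $Z^*\cap N\subseteq C(F,n)$. We have to show that $Z\in\J$. For $m\geq n$ put $Z_m:=Z\setminus\bigcup_{A\in F}A(m)$. Then $Z_m^*\cap N=\emptyset$, that is, $Z_m\in\J$. Suppose that $B\in\A\setminus F$ meets $\omega\times Z$, and take $u\in Z^*$ such that $B[u]$ is infinite. By (\ref{outside}), $u\notin C(F,n)$. Hence $Z_m\in u$ for some $m\geq n$, and $B$ meets $\omega\times Z_m$. There are only countably many such $B$, so $Z\in\J$.
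\end{proof}

Consider the set
$$T:=\{A\in\A\mid A[u]\text{ is infinite for some }u\in Y^*\cap N\}.$$

Suppose first that $T$ is infinite. For $i<\omega$ choose distinct $B_i\in T$ and points $u_i\in Y^*\cap N$ such that $B_i[u_i]$ is infinite. Let $\mathcal{D}(Y)$ consist of the sets
$$Z_{i,k}:=Y\cap\bigcap\{B_i(m)\mid m\in B_i[u_i],\ m<k\},$$
for $i,k<\omega$. They lie in $\J^+$ because $Z_{i,k}\in u_i$. Given $F$ and $n$, take $i$ such that $B_i\notin F$. If $u\in\bigcap_{k<\omega}Z_{i,k}^*$, then $B_i[u]\supseteq B_i[u_i]$, so $u\notin C(F,n)$ by (\ref{outside}). By compactness $Z_{i,k}^*\cap C(F,n)=\emptyset$ for some $k$.

Suppose now that $T$ is finite. Claim \ref{nwd} and the Baire category theorem for the compact space $N$ give a point
$$v\in(Y^*\cap N)\setminus\bigcup_{k<\omega}C(T,k).$$
Choose elements $Y\supseteq Z_0\supseteq Z_1\supseteq\dots$ of $v$ with $Z_k^*\cap C(T,k)=\emptyset$, and let $\mathcal{D}(Y):=\{Z_k\mid k<\omega\}\subseteq\J^+$. Given $F$ and $n$, assume that there is $u\in N\cap C(F,n)\cap\bigcap_{k<\omega}Z_k^*$. As $u\in Y^*\cap N$, the set $A[u]$ is finite for all $A\in F\setminus T$. Therefore $\bigcup_{A\in T}A[u]$ is cofinite, so $u\in C(T,k)$ for some $k$, contradicting $Z_k\in u$. By compactness $Z_k^*\cap N\cap C(F,n)=\emptyset$ for some $k$.
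\end{proof}

The next proposition reduces the extension of $\A$ to finding one pseudointersection. Its precise form will matter in Section \ref{towers}. The use of $\mathfrak{s}$ and $\mathfrak{a}$ in its last step is in the spirit of the lower bounds for Fubini products in \cite{rs}.

\begin{proposition}
\label{reduction}
Let $\A$ be an $\NC$-ad family such that
$$\omega<|\A|<\min\{cov(\mathcal{M}),\mathfrak{s},\mathfrak{a}\}.$$
There exist a non-empty countable family $\mathcal{G}\subseteq\J(\A)^+$, downward directed by inclusion, and $\mathcal{E}\subseteq\J(\A)$ with $|\mathcal{E}|\leq|\A|$, such that if
$$\mathcal{G}\cup\{\omega\setminus E\mid E\in\mathcal{E}\}$$
has a pseudointersection, then $\A$ is not maximal.
\end{proposition}

\begin{proof}
Fix $\mathcal{D}(Y)$ as in Lemma \ref{countable} for each $Y\in\J(\A)^+$. Take a countable $\mathbb{C}\subseteq\J(\A)^+$ such that $\omega\in\mathbb{C}$ and $\mathcal{D}(Y)\subseteq\mathbb{C}$ for all $Y\in\mathbb{C}$, and order it by inclusion. For all $F\in[\A]^{<\omega}$ and $n<\omega$ the set
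$$\{Z\in\mathbb{C}\mid Z^*\cap N(\A)\cap C(F,n)=\emptyset\}$$
is dense. Since $\mathbb{C}$ is countable and $|\A|<cov(\mathcal{M})$, some filter $\mathcal{G}\subseteq\mathbb{C}$ contains an element $Z_{F,n}$ of each of these sets. The complement of $N(\A)$ is the directed union of the open sets $E^*$, for $E\in\J(\A)$. So by compactness there is $E_{F,n}\in\J(\A)$ with
$$Z_{F,n}^*\cap C(F,n)\subseteq E_{F,n}^*.$$
Let $\mathcal{E}$ be the family of all the sets $E_{F,n}$.

Suppose that $Y$ is a pseudointersection as in the statement. Then $Y\subseteq^* Z_{F,n}\setminus E_{F,n}$, and hence $Y^*\cap C(F,n)=\emptyset$, for all $F$ and $n$. Since $|\A|<\mathfrak{s}$, we may shrink $Y$ so that it is not split by any $A(m)$, for $A\in\A$ and $m<\omega$. Then $X_A:=A[u]$ does not depend on the choice of $u\in Y^*$.

The sets $X_A$, for $A\in\A$, have pairwise finite intersections. No finite union of them is cofinite, because $Y^*$ misses every $C(F,n)$. It follows that some $X\in[\omega]^\omega$ has finite intersection with all of them. Indeed, if only finitely many $X_A$ are infinite take the complement of their union, and otherwise use that $|\A|<\mathfrak{a}$. By Observation \ref{dictionary}, $X\times Y$ meets no element of $\A$.
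\end{proof}

\begin{theorem}
\label{main}
$\mathfrak{p}\leq\anc\leq\mathfrak{a}$.
\end{theorem}

\begin{proof}
Let $\A$ be an $\NC$-ad family with $\omega<|\A|<\mathfrak{p}$. Proposition \ref{reduction} applies and gives $\mathcal{G}$ and $\mathcal{E}$. Every finite intersection of elements of $\mathcal{G}\cup\{\omega\setminus E\mid E\in\mathcal{E}\}$ lies in $\J(\A)^+$, so this family is centered. Its size is less than $\mathfrak{p}$. Therefore it has a pseudointersection and $\A$ is not maximal.

The upper bound comes from \cite{js}: if $\mathcal{B}$ is an infinite mad family on $\omega$, then $\{\omega\times B\mid B\in\mathcal{B}\}$ is an uncountable $\NC$-mad family.
\end{proof}

In particular, under Martin's Axiom every uncountable partition has size $\mathfrak{c}$. The second and third statements below are the ones asked about in Questions 2.17 and 2.16 of \cite{js}.

\begin{corollary}
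\label{omega1}
The following are equivalent.
\begin{enumerate}
\item $\mathfrak{p}=\omega_1$.
\item There are decreasing sequences $\langle X_\alpha^n\mid n<\omega\rangle$ in $[\omega]^\omega$, for $\alpha<\omega_1$, such that for all $\alpha\neq\beta$ some $X_\alpha^n\cap X_\beta^n$ is finite, and for all $X\in[\omega]^\omega$ some family $\{X\}\cup\{X_\alpha^n\mid n<\omega\}$ is centered.
\item There is an $\NC$-mad family of size $\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that 3 implies 1. The other implications are the constructions of \cite{js}, which we recall. Given 1, we have $\mathfrak{t}=\omega_1$. So there is a strictly $\subseteq^*$-increasing sequence $\langle T_\alpha\mid\alpha<\omega_1\rangle$ in $[\omega]^\omega$ such that every $X\in[\omega]^\omega$ has infinite intersection with some $T_\alpha$. Write each $\alpha$ as an increasing union of finite sets $e_{\alpha,n}$, and put $X_\alpha^n:=T_\alpha\setminus\bigcup_{\beta\in e_{\alpha,n}}T_\beta$. These sets satisfy 2, the witness for $X$ being the least $\alpha$ with $X\cap T_\alpha$ infinite. Given 2, the sets $\coprod_{n<\omega}X_\alpha^n$ form an $\NC$-mad family, by Observation \ref{dictionary}.
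\end{proof}

For the higher dimensional ideals $\NC^k$, with $k\geq3$, partitions of size $\omega_1$ are obtained in ZFC in Corollary 3.9 of \cite{js}. Corollary \ref{omega1} shows that this cannot be extended to $k=2$.

\section{Partitions of prescribed size and dominating reals}
\label{prescribed}

The construction in Corollary \ref{omega1} depends on each $\alpha<\omega_1$ being countable, so it does not apply to longer towers. We will replace the ordinal space $\omega_1$ by a larger space with the same local structure. Such spaces were found by Juh\'asz, Nagy and Weiss.

\begin{mydef}
A regular Hausdorff space is splendid if it is countably compact, every point has a countable neighbourhood, and every countable subset has countable closure.
\end{mydef}

\begin{theorem}[\cite{jnw}; see also \cite{jss}]
\label{splendid}
For every $n<\omega$ there is a splendid space of size $\omega_n$. If $V=L$, there is a splendid space of size $\mu$ for every cardinal $\mu$ of uncountable cofinality.
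\end{theorem}

For the rest of this section fix, in the ground model $V$, an uncountable regular cardinal $\mu$ and a splendid space $S$ of size $\mu$. Let $\K$ be the family of non-empty compact open subsets of $S$. In $S$ countable closed sets are compact and compact sets are countable. A non-empty countable compact Hausdorff space is homeomorphic to a countable successor ordinal, and so has only countably many clopen sets. It follows that $S$ is first countable, that $\K$ is a base of size $\mu$, and that each element of $\K$ contains only countably many others. Covering the closure of a countable set by finitely many elements of $\K$, we also see that
\begin{equation}\label{directed}
\text{the union of any countable subfamily of $\K$ is contained in some $U\in\K$.}
\end{equation}

In forcing extensions $\K$ will still denote this ground model family, and $S$ will carry the topology generated by it. The elements of $\K$ remain compact, since successor ordinals do. Property (\ref{directed}) remains true in ccc extensions, where each countable subset of $\K$ is contained in a countable subset from $V$.

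\begin{mydef}
A family $\{a_U\mid U\in\K\}\subseteq[\omega]^\omega$ is a copy of $\K$ if
\begin{enumerate}
\item $a_U\cap a_{U'}$ is finite whenever $U\cap U'=\emptyset$, and
\item $a_U\subseteq^*\bigcup_{i<k}a_{U_i}$ whenever $k<\omega$ and $U\subseteq\bigcup_{i<k}U_i$.
\end{enumerate}
A set $Y\subseteq\omega$ is bounded if $Y\subseteq^*a_U$ for some $U\in\K$. The copy is thick if every $Y\subseteq\omega$ such that $Y\cap a_U$ is finite for $\mu$ many $U\in\K$ is bounded.
\end{mydef}

\begin{lemma}
\label{partition}
If a ccc extension of $V$ has a thick copy of $\K$, then it has an $\NC$-mad family of size $\mu$.
\end{lemma}

\begin{proof}
For $x\in S$ fix a decreasing local base $\{U_{x,n}\mid n<\omega\}\subseteq\K$ and define
$$A_x:=\coprod_{n<\omega}a_{U_{x,n}}.$$
The sections of $A_x$ are infinite and $\subseteq^*$-decreasing, so $A_x\in\NC^+$. If $x\neq y$, then almost all sections of $A_x\cap A_y$ are finite. Thus $\{A_x\mid x\in S\}$ is an $\NC$-ad family of size $\mu$.

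Take $X,Y\in[\omega]^\omega$. There is $U\in\K$ with $Y\cap a_U$ infinite: this is clear if $Y$ is bounded, and otherwise follows from thickness. Take $u\in(Y\cap a_U)^*$. Suppose that for each $x\in U$ there is $n_x$ such that $a_{U_{x,n_x}}\notin u$. Finitely many of the sets $U_{x,n_x}$ cover $U$, so $a_U\notin u$, a contradiction. Hence $A_x[u]=\omega$ for some $x\in U$, and this $A_x$ meets $X\times Y$.
\end{proof}

A thick copy will be added by finite approximations, following the pattern of Hechler's forcings for towers and mad families \cite{hechler}.

\begin{lemma}
\label{adding}
There is a ccc forcing $\mathbb{Q}$ of size $\mu$ which adds a thick copy of $\K$.
\end{lemma}

\begin{proof}
A condition is a pair $p=(n_p,f_p)$, where $n_p<\omega$ and $f_p$ is a finite partial function from $\K$ to $\mathcal{P}(n_p)$. Put $q\leq p$ iff
\begin{itemize}
\item $n_q\geq n_p$, $dom(f_q)\supseteq dom(f_p)$, and $f_q(U)\cap n_p=f_p(U)$ for all $U\in dom(f_p)$;
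\item for each $i\in n_q\setminus n_p$ there is $x\in S$ such that, for all $U\in dom(f_p)$, we have $i\in f_q(U)$ iff $x\in U$.
\end{itemize}
If $n_p=n_q$ and $f_p\cup f_q$ is a function, then $(n_p,f_p\cup f_q)$ extends both conditions. So $\mathbb{Q}$ is ccc by the $\Delta$-system lemma. Let $\dot a_U$ name the union of the sets $f_p(U)$, for $p$ in the generic filter. Any $U$ can be added to the domain of a condition, and any $x\in S$ can be used to increase $n_p$ by one. Hence each $\dot a_U$ is forced to be infinite. By the second clause of the order these sets form a copy of $\K$.

Let $\dot Y$ be a name for a subset of $\omega$. For $i<\omega$ take a maximal antichain $R_i$ of conditions deciding ``$i\in\dot Y$''. By (\ref{directed}) there is $U_0\in\K$ such that $U'\subseteq U_0$ whenever $U'\in dom(f_r)$ and $r\in\bigcup_{i<\omega}R_i$. Only countably many elements of $\K$ are subsets of $U_0$, so thickness follows from the next claim.

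\begin{claim}
Take $U\in\K$ with $U\nsubseteq U_0$. It is forced that if $\dot Y\cap\dot a_U$ is finite, then $\dot Y\subseteq^*\dot a_{U_0}$.
\end{claim}

\begin{proof}
Otherwise there are $p$ and $n$ such that $p$ forces $\dot Y\cap\dot a_U\subseteq n$ and $\dot Y\nsubseteq^*\dot a_{U_0}$. We may assume that $n\leq n_p$ and $U,U_0\in dom(f_p)$. Take $i\geq n_p$ and $q\leq p$ forcing $i\in\dot Y\setminus\dot a_{U_0}$. Extending $q$, assume that $i<n_q$ and that $q\leq r$ for some $r\in R_i$. Then $r\Vdash i\in\dot Y$ and $i\notin f_q(U_0)$.

Pick $x\in U\setminus U_0$. Let $q'$ be obtained from $q$ by declaring, for each $U'\in dom(f_p)$, that $i\in f_{q'}(U')$ iff $x\in U'$, and changing nothing else. Then $q'\leq p$. If $U'\in dom(f_p)$ and $U'\subseteq U_0$, then $i\notin f_q(U')$, because $q\leq p$ and $i\notin f_q(U_0)$. Since also $x\notin U'$, no change was made at $U'$. Therefore $f_{q'}$ and $f_q$ agree on $dom(f_r)$, and so $q'\leq r$. Now $q'$ forces $i\in\dot Y\cap\dot a_U$, although $i\geq n$.
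\end{proof}

This finishes the proof of the lemma.
\end{proof}

To preserve thickness we use a standard fact, which will also be needed in Section \ref{above}.

\begin{obs}
\label{inside}
Let $W[G]$ be a generic extension of a model $W$ where $\mu$ is regular and uncountable. Let $D\in W[G]$ be a subset of size $\mu$ of a set from $W$.
\begin{enumerate}
\item If the forcing has size less than $\mu$, then $D$ has a subset of size $\mu$ in $W$.
\item If the forcing is a finite support iteration of ccc posets whose length $\delta$ has cofinality $\omega$, then $D$ has a subset of size $\mu$ in $W[G_\xi]$, for some $\xi<\delta$.
\end{enumerate}
\end{obs}

Indeed, let $\dot D$ be a name for $D$. In the first case $D$ is the union of the fewer than $\mu$ sets $\{x\mid p\Vdash\check x\in\dot D\}$, for $p\in G$. In the second it is the union of the sets $\{x\mid\exists p\in G_\xi\ (p\Vdash_\delta\check x\in\dot D)\}\in W[G_\xi]$, with $\xi$ ranging over a countable cofinal subset of $\delta$.

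Let $\mathbb{D}$ be the tree version of Hechler forcing. Its conditions, ordered by inclusion, are the trees $p\subseteq\omega^{<\omega}$ with a stem $s$ such that, whenever $s\subseteq t\in p$, we have $t^\frown l\in p$ for almost all $l<\omega$. Conditions with the same stem are compatible, and $\mathbb{D}$ adds a dominating real. The treatment of $\mathbb{D}$ below adapts the analysis of names by stems with which Baumgartner and Dordal \cite{bd} showed that Hechler forcing preserves towers.

\begin{lemma}
\label{preserving}
Let $\{a_U\mid U\in\K\}$ be a thick copy of $\K$ in a ccc extension of $V$. It remains thick after any finite support iteration whose iterands are $\mathbb{D}$ or ccc posets of size less than $\mu$.
\end{lemma}

\begin{proof}
We argue by induction on the length. At limits of uncountable cofinality no new reals appear, so there is nothing to prove.

Consider a limit of countable cofinality, or a successor step with a poset of size less than $\mu$. Suppose that $Y\cap a_U$ is finite for $\mu$ many $U$. For some $n$ the set $D:=\{U\in\K\mid Y\cap a_U\subseteq n\}$ has size $\mu$. By Observation \ref{inside} it has a subset $D'$ of size $\mu$ in an earlier model. There the set
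$$n\cup\Big(\omega\setminus\bigcup_{U\in D'}a_U\Big)$$
is bounded, by the inductive hypothesis. It contains $Y$, so $Y$ is bounded.

It remains to consider one step with $\mathbb{D}$, over a model where the copy is thick. Suppose that $p\in\mathbb{D}$ forces that $\dot Y\cap a_U$ is finite for $\mu$ many $U$. We will find $q\leq p$ forcing that $\dot Y$ is bounded. There are $D\in[\K]^\mu$, $n<\omega$, $s\in\omega^{<\omega}$ and conditions $p_U\leq p$ with stem $s$, for $U\in D$, such that $p_U\Vdash\dot Y\cap a_U\subseteq n$. Replacing $\dot Y$ by $\dot Y\setminus n$, assume that $n=0$. For $t\supseteq s$ define
$$Y_t:=\{k<\omega\mid\text{no condition with stem $t$ forces }k\notin\dot Y\}.$$
Restricting a condition to the nodes comparable with a given one, we see that
\begin{enumerate}
\item[(a)] if $U\in D$ and $s\subseteq t\in p_U$, then $Y_t\cap a_U=\emptyset$, and
\item[(b)] if $k\notin Y_t$, then $k\notin Y_{t^\frown l}$ for almost all $l$.
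\end{enumerate}

Let $R$ be the set of all $t\supseteq s$ which belong to $p_U$ for $\mu$ many $U\in D$. Then $s\in R\subseteq p$. For each $t\in R$ there is $m_t<\omega$ such that $\{t^\frown l\mid l\geq m_t\}\subseteq p_U$ for $\mu$ many $U\in D$. Hence $t^\frown l\in R$ for all $l\geq m_t$. By (a) and thickness, the set
$$Z_t:=Y_t\cup\bigcup_{l\geq m_t}Y_{t^\frown l}$$
is bounded. By (\ref{directed}) there is a bounded set $P$ with $Z_t\subseteq^*P$ for all $t\in R$. Adding finitely many points to $P$, assume that $Y_s\subseteq P$.

Suppose that $t\in R$ and $Y_t\subseteq P$. Applying (b) to the finitely many elements of $Z_t\setminus P$, we get that $t^\frown l\in R$ and $Y_{t^\frown l}\subseteq P$ for almost all $l$. So we can recursively build a condition $q$ with stem $s$ such that $t\in R$ and $Y_t\subseteq P$ whenever $s\subseteq t\in q$. Clearly $q\leq p$. If an extension of $q$ with stem $t$ forces $k\in\dot Y$, then $k\in Y_t$, because conditions with stem $t$ are pairwise compatible. We conclude that $q\Vdash\dot Y\subseteq P$.
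\end{proof}

\begin{theorem}
\label{belowb}
Assume GCH. Let $\mu\leq\lambda$ be uncountable regular cardinals such that there is a splendid space of size $\mu$. There is a ccc extension where
$$\mathfrak{p}=\anc=\mu\qquad\text{and}\qquad\mathfrak{b}=\mathfrak{a}=\mathfrak{c}=\lambda.$$
\end{theorem}

\begin{proof}
Force with $\mathbb{Q}$ and then with a finite support iteration of length $\lambda$. At even stages use $\mathbb{D}$. At odd stages add a pseudointersection to a centered family of size less than $\mu$, by the usual $\sigma$-centered poset, which has size less than $\mu$. Since $\lambda$ is regular and $\lambda^{<\mu}=\lambda$, a bookkeeping function takes care of all such families of the final model. That model satisfies $\mathfrak{p}\geq\mu$ and $\mathfrak{b}=\mathfrak{a}=\mathfrak{c}=\lambda$. By Lemmas \ref{partition}, \ref{adding} and \ref{preserving} it satisfies $\anc\leq\mu$. Theorem \ref{main} now gives $\mathfrak{p}=\anc=\mu$.
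\end{proof}

\section{Short towers without small partitions}
\label{towers}

In the models obtained so far $\anc=\mathfrak{p}$. However, the centered family of Proposition \ref{reduction} is of a special kind: $\omega_1$ elements of $\A$ are enough to witness that it is centered. This leads to a preservation theorem.

\begin{theorem}
\label{indestructible}
Let $W$ be a model of ZFC where $\mathfrak{p}=\mu$. Let $\mathbb{T}\in W$ be a forcing of size less than $\mu$ which adds no new $\omega_1$-sequences of elements of $W$. Then $\mathbb{T}$ forces that $\anc\geq\mu$.
\end{theorem}

\begin{proof}
Let $H$ be $\mathbb{T}$-generic over $W$. The models $W$ and $W[H]$ have the same reals and the same $\omega_1$. Since $|\mathbb{T}|<\mu$, the cardinal $\mu$ is preserved and the following covering property holds: if $\mathcal{X}\in W$, and $\mathcal{E}\subseteq\mathcal{X}$ has size less than $\mu$ in $W[H]$, then $\mathcal{E}\subseteq\mathcal{E}'\subseteq\mathcal{X}$ for some $\mathcal{E}'\in W$ of size less than $\mu$ in $W$. Applying it to families of reals and of codes for meager sets, we get that $cov(\mathcal{M})$, $\mathfrak{s}$ and $\mathfrak{b}$ are at least $\mu$ in $W[H]$. Hence so is $\mathfrak{a}$.

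In $W[H]$ let $\A$ be an $\NC$-ad family with $\omega<|\A|<\mu$. Take $\mathcal{G}$ and $\mathcal{E}$ from Proposition \ref{reduction}. For each $Z\in\mathcal{G}$ choose $\omega_1$ many elements of $\A$ which meet $\omega\times Z$, and let $\A_0$ be the set of all chosen elements. Then $|\A_0|=\omega_1$ and
$$\mathcal{G}\subseteq\J(\A_0)^+,\qquad\mathcal{E}\subseteq\J(\A)\subseteq\J(\A_0).$$
By the hypothesis on $\mathbb{T}$, both $\mathcal{G}$ and $\A_0$ belong to $W$. The two models compute the ideal $\J(\A_0)$ in the same way, so it belongs to $W$ too. Take $\mathcal{E}'\in W$ of size less than $\mu$ with $\mathcal{E}\subseteq\mathcal{E}'\subseteq\J(\A_0)$. In $W$ the family
$$\mathcal{G}\cup\{\omega\setminus E\mid E\in\mathcal{E}'\}$$
has size less than $\mathfrak{p}$, and it is centered because its finite intersections lie in $\J(\A_0)^+$. So it has a pseudointersection. By the choice of $\mathcal{G}$ and $\mathcal{E}$, the family $\A$ is not maximal.
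\end{proof}

A forcing as in Theorem \ref{indestructible} can lower $\mathfrak{p}$. For this we use the known device of embedding a distributive tree in $\mathcal{P}(\omega)/fin$, so that a generic branch becomes a tower (compare \cite{dordal} and \cite{farah}).

\begin{theorem}
\label{range}
Assume $V=L$, and let $\kappa,\mu,\lambda$ be uncountable regular cardinals. The following are equivalent.
\begin{enumerate}
\item $\kappa\leq\mu\leq\lambda$, and if $\kappa=\omega_1$ then $\mu=\omega_1$.
\item Some cofinality preserving extension satisfies $\mathfrak{p}=\kappa$, $\anc=\mu$ and $\mathfrak{a}=\lambda$.
\end{enumerate}
The extension can be chosen to satisfy $\mathfrak{b}=\mathfrak{c}=\lambda$. If $\mu<\aleph_\omega$, it is enough to assume GCH instead of $V=L$.
\end{theorem}

\begin{proof}
That 2 implies 1 follows from Theorem \ref{main} and Corollary \ref{omega1}. Assume 1. Theorems \ref{splendid} and \ref{belowb} give a ccc extension $W$ of $V$ where $\mathfrak{p}=\anc=\mu$ and $\mathfrak{b}=\mathfrak{c}=\lambda$. If $\kappa=\mu$ we are done, so suppose that $\omega_2\leq\kappa<\mu$.

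Let $\mathbb{T}$ be the tree $(2^{<\kappa})^V$, ordered by reverse inclusion, and let $H$ be $\mathbb{T}$-generic over $W$. In $V$ this forcing has size $\kappa$ and is ${<}\kappa$-closed. As $W$ is a ccc extension of $V$, Easton's lemma (Lemma 15.19 of \cite{jech}) shows that $\mathbb{T}$ adds to $W$ no new sequences of length less than $\kappa$ of elements of $W$. This fact and the size of $\mathbb{T}$ imply that cofinalities are preserved.

Since $\kappa\geq\omega_2$, Theorem \ref{indestructible} gives $\anc\geq\mu$ in $W[H]$. No reals are added, so the partition of size $\mu$ from $W$ is still maximal. Therefore $\anc=\mu$. Also $\mathfrak{c}=\lambda$, and $\mathfrak{b}=\lambda$ because every set of fewer than $\lambda$ reals of $W[H]$ is contained in such a set from $W$. Hence $\mathfrak{a}=\lambda$.

Every centered family of size less than $\kappa$ in $W[H]$ belongs to $W$, so $\mathfrak{p}\geq\kappa$. For the other inequality, work in $W$ and recursively choose $X_t\in[\omega]^\omega$, for $t\in\mathbb{T}$, such that
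\begin{itemize}
\item $X_t\subseteq^*X_s$ whenever $s\subseteq t$, and
\item $X_{t^\frown0}\cap X_{t^\frown1}=\emptyset$.
\end{itemize}
Limit levels cause no difficulty, since $\mathfrak{p}>\kappa$ in $W$. For each $Y\in[\omega]^\omega\cap W$ the set $\{t\in\mathbb{T}\mid Y\nsubseteq^*X_t\}$ is dense, as it contains an immediate successor of every node. Since no reals are added, the centered family $\{X_t\mid t\in H\}$ has no pseudointersection in $W[H]$. We conclude that $\mathfrak{p}=\kappa$.
\end{proof}

For example, both $\mathfrak{t}=\omega_2<\anc=\mathfrak{c}=\omega_3$ and $\mathfrak{t}=\anc=\omega_2<\mathfrak{b}=\mathfrak{c}=\omega_3$ are consistent relative to ZFC.

\section{The cardinal $\anc$ above $\mathfrak{b}$ and $\mathfrak{s}$}
\label{above}

The inequality $\anc\leq\mathfrak{b}$ holds whenever $\mathfrak{p}=\omega_1$, and also in the models built for Theorem \ref{range}. To make it fail we use Shelah's method of taking ultrapowers of ccc forcings \cite{shelah}. That method destroys partitions whose size is at least a given measurable cardinal. Theorem \ref{main} will exclude the smaller uncountable ones.

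\begin{theorem}
\label{measurable}
Assume GCH. Let $\kappa$ be measurable and let $\mu,\lambda$ be regular with $\kappa<\mu<\lambda$. There is a ccc extension where
$$\mathfrak{p}=\mathfrak{s}=\mathfrak{b}=non(\mathcal{M})=\mu<\anc=\mathfrak{c}=\lambda.$$
\end{theorem}

\begin{proof}
Let $j:V\rightarrow M$ be the ultrapower embedding given by a normal measure on $\kappa$. Then $M$ is closed under $\kappa$-sequences, and $j[\mu]$ is cofinal in $j(\mu)$ because $\mu>\kappa$ is regular.

Take a ccc forcing $\mathbb{P}$. The forcing $j(\mathbb{P})$ has size at most $|\mathbb{P}|^\kappa$. It is ccc in $M$, and hence in $V$. Since $j(R)=j[R]$ for every maximal antichain $R\subseteq\mathbb{P}$, the map $j$ completely embeds $\mathbb{P}$ in $j(\mathbb{P})$. So $j(\mathbb{P})$ is equivalent to $\mathbb{P}$ followed by a ccc quotient $j(\mathbb{P})/\mathbb{P}$. If $H$ is $j(\mathbb{P})$-generic over $V$ and $G:=j^{-1}[H]$, then $j$ extends to an elementary embedding $j:V[G]\rightarrow M[H]$, which fixes every real. Nice $j(\mathbb{P})$-names for reals are countable subsets of $M$, so $M[H]$ and $V[H]$ have the same reals.

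Call a sequence $\vec c=\langle c_\alpha\mid\alpha<\mu\rangle$ in $2^\omega$ \textit{Luzin} if each closed nowhere dense set contains $c_\alpha$ for only boundedly many $\alpha$. Equivalently, $\{c_\alpha\mid\alpha\in D\}$ is somewhere dense for all $D\in[\mu]^\mu$. The range of a Luzin sequence is not meager.

\begin{claim}
\label{ultrapower}
Let $G$ and $H$ be as above.
\begin{enumerate}
\item No $\NC$-ad family of $V[G]$ of size at least $\kappa$ is maximal in $V[H]$.
\item Every Luzin sequence of $V[G]$ is Luzin in $V[H]$.
\end{enumerate}
\end{claim}

\begin{proof}
Enumerate such a family without repetitions as $\vec A=\langle A_\alpha\mid\alpha<\nu\rangle$, where $\nu\geq\kappa$. The ordinal $\kappa$ is below $j(\nu)$ and is not in the range of $j$. By elementarity, in $M[H]$ the set $j(\vec A)_\kappa$ lies in $\NC^+$ and meets none of the sets $j(\vec A)_{j(\alpha)}=A_\alpha$. The same holds in $V[H]$, which has the same reals.

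Now let $\vec c$ be Luzin in $V[G]$ and let $E$ be a closed nowhere dense set of $V[H]$. It is coded in $M[H]$. By elementarity there is $\beta<j(\mu)$ such that $j(\vec c)_\gamma\notin E$ whenever $\beta\leq\gamma<j(\mu)$. Take $\alpha_0<\mu$ with $j(\alpha_0)\geq\beta$. Then $c_\alpha=j(\vec c)_{j(\alpha)}\notin E$ for all $\alpha\geq\alpha_0$.
\end{proof}

Define a finite support iteration $\langle\mathbb{P}_\xi,\dot{\mathbb{Q}}_\xi\mid\xi<\lambda\rangle$ of ccc forcings as follows. The first iterand adds $\mu$ Cohen reals, which form a Luzin sequence $\vec c$. If $\xi$ is odd, then $\dot{\mathbb{Q}}_\xi$ is the quotient $j(\mathbb{P}_\xi)/\mathbb{P}_\xi$. The remaining iterands have size less than $\mu$ and, as in Theorem \ref{belowb}, add pseudointersections to all centered families of size less than $\mu$. Since $\lambda^\kappa=\lambda^{<\mu}=\lambda$, each $\mathbb{P}_\xi$ can be taken of size at most $\lambda$, and the bookkeeping is possible.

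The final model satisfies $\mathfrak{p}\geq\mu$ and $\mathfrak{c}\leq\lambda$. By induction, $\vec c$ is Luzin at every stage. For the quotients this is Claim \ref{ultrapower}. For the small iterands and at limits of countable cofinality it follows from Observation \ref{inside}. At other limits no new closed sets are coded. Therefore $non(\mathcal{M})\leq\mu$, and so $\mathfrak{p}=\mathfrak{s}=\mathfrak{b}=non(\mathcal{M})=\mu$.

Suppose that the final model has an uncountable $\NC$-mad family $\A$ of size less than $\lambda$. By Theorem \ref{main}, $|\A|\geq\mu>\kappa$. The family belongs to the extension by $\mathbb{P}_\xi$ for some odd $\xi<\lambda$. Since $\NC$ is coanalytic, membership in it is absolute between all these models. So $\A$ is an $\NC$-ad family at stage $\xi$, and by Claim \ref{ultrapower} the next iterand adds a set which witnesses, also in the final model, that $\A$ is not maximal. This contradiction shows that $\anc=\mathfrak{c}=\lambda$.
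\end{proof}

Theorem \ref{range} covers only regular values, and Theorem \ref{measurable} uses a large cardinal. We have not settled the following.

\begin{question}
Can $\anc$ be singular?
\end{question}

\begin{question}
Is $\mathfrak{b}<\anc$ consistent relative to ZFC alone? Is $\mathfrak{d}<\anc$ consistent?
\end{question}

\end{document}
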